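# Long-range diffusion-limited aggregation with linear capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diffusion-limited aggregation driven by a transient random walk produces sets $A_n$ of $n$ points. Amir, Angel, Benjamini and Kozma conjectured that the capacity of $A_n$ is almost surely $o(n)$ for every transient walk on $\mathbb Z$. We show that this is false, already for the trace of three-dimensional simple random walk on a line. For every symmetric transient walk on $\mathbb Z^d$ whose step probabilities decay at least like some power, we prove that the logarithmic average of $n/\operatorname{Cap}(A_n)$ has a deterministic almost sure limit. An explicit integral test on the tail of the step decides whether the limit is finite. The sufficiency part of the test extends to all countable groups.

## 1. Introduction

Let $(S_0,S_1,\ldots)$ be a symmetric transient random walk on $\mathbb Z^d$ with step $X$, and let $A_1=\{0\}\subset A_2\subset\cdots$ be the diffusion-limited aggregation (DLA) that it drives. Each new particle arrives from infinity, moves as the walk, and settles at the last site it visits before hitting the aggregate. The model goes back to [12], and its version with long jumps was developed in [2, 3, 1]. In the transient case the central quantity is the capacity of the aggregate, which normalizes the law of the next particle. It is at most $n$, and the question is whether

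$$\operatorname{Cap}(A_n)=o(n)\qquad\text{a.s.}\tag{1.1}$$

The ratio $\operatorname{Cap}(A_n)/n$ is the probability that a walk started at a uniformly chosen particle never returns to $A_n$. Thus (1.1) says that the aggregate shields almost all of its particles. Amir, Angel, Benjamini and Kozma conjectured that (1.1) holds for every transient random walk on $\mathbb Z$; see [2], at the end of Section 7 of the arXiv version.

The closest result is due to Amir, Angel and Kozma [3]. For $P(X=x)\asymp|x|^{-1-\alpha}$ with $0<\alpha<1/3$, they found the growth exponent of the diameter by showing that the capacity is $n^{1-o(1)}$. An estimate of this precision leaves (1.1) undecided. A walk with still heavier tails was examined in [2]. This is the *$\mathbb Z^3$ restricted walk*, obtained by observing simple random walk on $\mathbb Z^3$ at its visits to a coordinate axis. Its aggregates eventually cover every integer, and the conjecture was stated at the close of that discussion.

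We show that the $\mathbb Z^3$ restricted walk is itself a counterexample (Corollary 4.3), and we locate the threshold at which linear capacity appears. The relevant condition is

$$\int_e^\infty\frac{\log\bigl(1/P(|X|>r)\bigr)}{r(\log r)^2}\,dr<\infty.\tag{1.2}$$

Assume only that $P(X=x)=O(|x|^{-\delta})$ for some $\delta>0$. We prove that there is a deterministic $\kappa\in[1,\infty]$ such that

$$\frac1{\log n}\sum_{k<n}\frac1{\operatorname{Cap}(A_k)}\longrightarrow\kappa\qquad\text{a.s.},\tag{1.3}$$

and that $\kappa<\infty$ if and only if (1.2) holds. This is Corollary 5.2. The left-hand side of (1.3) is the logarithmic average of $k/\operatorname{Cap}(A_k)$. Under (1.2), therefore, the capacity is of order $n$ outside a set of $n$ of arbitrarily small upper logarithmic density. When (1.2) fails, the conjecture is true in a time-averaged form. We do not decide whether $\operatorname{Cap}(A_n)/n$ converges along the full sequence in either case.

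Several earlier ideas enter the proofs. From [3] we take the observation that a particle attached by a very long jump founds a nearly independent copy of the process, and also the use of quantiles in place of expectations. There the aggregate is divided into about $\log n$ such copies. Here an aggregate of $n$ points founds $n^{1-o(1)}$ copies of itself, so that both the elapsed time and the logarithm of the size nearly double, and we sum the errors. Doubling schemes are familiar in long-range percolation [5], and the summability condition is the one in the theory of nearly subadditive sequences [6, 7]. An integral of the form (1.2) was found by Trapman [11] as a sufficient condition for exponential growth of balls in long-range percolation. Our converse starts from a continuous-time form of his convolution inequality.

Section 2 defines the model and records an estimate on the walk. Section 3 embeds the aggregation in continuous time, where (1.3) becomes a statement about exponential growth. In Section 4 we prove that (1.2) gives a finite limit and deduce the counterexample. Section 5 contains the converse, and Section 6 treats other groups.

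## 2. Background

Write $p(x)=P(X=x)$, let $p^{*k}$ be the law of the sum of $k$ steps, and let $G=\sum_{k\ge0}p^{*k}$ be the Green function. We use the supremum norm $|\cdot|$ on $\mathbb Z^d$. The letters $c,C$ denote positive finite constants that depend only on $p$ and may change from line to line.

For a finite nonempty set $A$, put

$$E_A(x)=P_x(S_k\notin A\text{ for all }k\ge1),\qquad \operatorname{Cap}(A)=\sum_{a\in A}E_A(a).$$

Decomposing a walk started at $a\in A$ according to its last visit to $A$ gives $1=\sum_{b\in A}G(b-a)E_A(b)$. Since $G\le G(0)$, it follows that

$$1/G(0)\le\operatorname{Cap}(A)\le|A|.\tag{2.1}$$

The DLA is the Markov chain with $A_1=\{0\}$ and

$$P\bigl(A_{n+1}=A\cup\{x\}\mid A_n=A\bigr)=\frac{E_A(x)\sum_{a\in A}p(x-a)}{\operatorname{Cap}(A)},\qquad x\notin A.\tag{2.2}$$

This formula makes sense for every symmetric transient walk. It is shown in [3, Section 2] that an irreducible transient walk on $\mathbb Z$ has a harmonic measure from infinity if and only if

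$$G(x+a)/G(x)\to1\quad\text{as }|x|\to\infty,\ \text{for every }a.\tag{2.3}$$

In that case (2.2) is the limiting law of the last site visited before $A$ by a walk started far away and conditioned to hit $A$. We take (2.2) as the definition, and we will check (2.3) for the counterexample.

Our only regularity assumption is that, for some $\delta\in(0,1]$,

$$p(x)\le C|x|^{-\delta},\qquad x\ne0.\tag{2.4}$$

It holds, for instance, whenever $p(x)$ is a nonincreasing function of $|x|$. The tail of the step will be described by

$$\tau(r)=P(|X|>r),\qquad \omega(s)=-\log\tau(e^s),\qquad I(n)=\int_1^{\log n}\frac{\min(\omega(s),s)}{s^2}\,ds.$$

The function $\omega$ is nondecreasing, with values in $[0,\infty]$. Condition (1.2) reads $\int_1^\infty\omega(s)s^{-2}\,ds<\infty$. Since $\omega(s)/s\le\int_s^\infty\omega(u)u^{-2}\,du$, it implies

$$\omega(s)=o(s),\qquad\text{that is,}\quad\tau(r)=r^{-o(1)}.\tag{2.5}$$

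Moreover, (1.2) holds if and only if $I(n)$ is bounded. Indeed, if $\omega(s)\ge s$, then the interval $[s,2s]$ contributes at least $1/2$ to the integral defining $I$. So boundedness of $I$ forces $\omega(s)<s$ for all large $s$.

Let $\nu_R$ be the law of $X$ given $|X|>R$. For a probability measure $\nu$, write $\|\nu\|_\infty$ for the mass of its largest atom.

**Lemma 2.1.** *Assume (2.4) and (2.5). Then $\|\nu_R\|_\infty\le R^{-\delta/2}$ for all large $R$, and*

$$\sum_{k\ge0}\min\bigl(\eta,\|p^{*k}\|_\infty\bigr)\le C\sqrt\eta,\qquad\eta>0.\tag{2.6}$$

*In particular, these two assumptions imply transience.*

*Proof.* The first claim follows from $\|\nu_R\|_\infty\le CR^{-\delta}/\tau(R)$. Next, condition on which of the first $k$ steps have norm greater than $R$. If there is such a step, then every atom of the conditional law of the sum has mass at most $\|\nu_R\|_\infty$. Hence

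$$\|p^{*k}\|_\infty\le e^{-k\tau(R)}+\|\nu_R\|_\infty.$$

Take $R=k^{8/\delta}$. For large $k$ we have $\tau(R)\ge k^{-1/2}$, and so $\|p^{*k}\|_\infty\le C(k+1)^{-4}$ for all $k\ge0$. Bounding each minimum in (2.6) by the geometric mean finishes the proof. $\square$

## 3. The dynamics in continuous time

Give every occupied site an independent Poisson clock of rate one. When the clock at $a$ rings, sample an independent infinite path of the walk started at $a$, which we call a *probe*. The probe is *accepted* if its positions at steps $1,2,\ldots$ all lie outside the current aggregate. In that case its position at step $1$ is added to the aggregate at once.

Let $\mathcal A(t)$ be the resulting process, started from $\{0\}$, and let $(\mathcal F_t)$ be its filtration. Put

$$\sigma_n=\inf\{t:|\mathcal A(t)|\ge n\},\qquad H_n=\sum_{k<n}\frac1{\operatorname{Cap}(A_k)}.$$

In state $A$, a site $x\notin A$ is added at rate $E_A(x)\sum_{a\in A}p(x-a)$, and these rates sum to $\operatorname{Cap}(A)$. The jump chain is therefore (2.2). We may write $A_n=\mathcal A(\sigma_n)$ and

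$$\sigma_n=\sum_{k<n}\frac{\xi_k}{\operatorname{Cap}(A_k)},\tag{3.1}$$

where the $\xi_k$ are i.i.d. standard exponential variables, independent of the jump chain. By (2.1), $H_n\ge\log n$.

**Proposition 3.1.** *For every symmetric transient walk, almost surely,*

$$\frac{\sigma_n}{H_n}\to1\qquad\text{and}\qquad\frac1{\log n}\int_0^{\sigma_n}\frac{\operatorname{Cap}(\mathcal A(s))}{|\mathcal A(s)|}\,ds\to1.$$

*Proof.* Condition on the jump chain and put $a_k=1/\operatorname{Cap}(A_k)$. Then $a_k\le G(0)$, and $a_k/H_{k+1}^2\le1/H_k-1/H_{k+1}$ for $k\ge2$. Thus $\sum_k a_k^2/H_{k+1}^2<\infty$, and the series $\sum_k a_k(\xi_k-1)/H_{k+1}$ converges a.s. Kronecker's lemma gives the first limit. The integral in the second statement equals $\sum_{k<n}\xi_k/k$, so the same argument applies with $a_k=1/k$. $\square$

In particular, the process does not explode, and (1.3) is equivalent to $\sigma_n/\log n\to\kappa$ a.s.

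## 4. Linear growth of the capacity

The main result of this section bounds the sums $H_n$ from above and, under (1.2), gives their first-order asymptotics.

**Theorem 4.1.** *Assume (2.4).*

*(a) If (2.5) holds, then a.s. $H_n\le Ce^{CI(n)}\log n$ for all large $n$.*

*(b) If (1.2) holds, then there is a deterministic $\kappa\in[1,\infty)$ such that $H_n/\log n\to\kappa$ a.s.*

Before turning to the proof, we draw the consequences for (1.1).

**Corollary 4.2.** *Under (2.4) and (1.2), almost surely,*

$$\limsup_{n\to\infty}\frac{\operatorname{Cap}(A_n)}n\ge\frac1\kappa>0,$$

*and for every $\varepsilon>0$ the set $\{n:\operatorname{Cap}(A_n)<\varepsilon n\}$ has upper logarithmic density at most $\kappa\varepsilon$.*

*Proof.* The sum of $1/k$ over those $k<n$ with $\operatorname{Cap}(A_k)<\varepsilon k$ is at most $\varepsilon H_n$. This proves the second claim. For $\varepsilon<1/\kappa$ the set in question consequently has infinite complement, which proves the first. $\square$

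Recall that the $\mathbb Z^3$ restricted walk is the sequence of positions of simple random walk on $\mathbb Z^3$ at its successive visits to $\mathbb Z\times\{(0,0)\}$. There are infinitely many such visits, because the projection on the last two coordinates is recurrent. The result is a symmetric irreducible walk on $\mathbb Z$.

**Corollary 4.3.** *The $\mathbb Z^3$ restricted walk is transient and satisfies (2.3), (2.4) and (1.2). For this walk, $\operatorname{Cap}(A_n)=o(n)$ has probability zero.*

*Proof.* Its Green function is the restriction to the axis of the Green function of simple random walk on $\mathbb Z^3$. Hence $G(x)\sim3/(2\pi|x|)$; see [10, P26.1]. This gives transience and (2.3). It also gives (2.4), since $p\le G$.

Let $r\ge2$ be an integer. If $k\le r$ and the first $k$ steps have size at most $r$, then a walk started at $0$ has $|S_k|\le r^2$. Therefore

$$\sum_{k=0}^r(1-\tau(r))^k\le\sum_{|x|\le r^2}G(x)\le C\log r.$$

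The terms with $k\le1/(2\tau(r))$ are at least $1/2$, so $\min(r,1/(2\tau(r)))\le C\log r$. Thus $\tau(r)\ge c/\log r$ for large $r$, and (1.2) holds. Corollary 4.2 now applies. $\square$

The proof of Theorem 4.1 rests on the following proposition. It says that an aggregate of $n$ points multiplies its size by almost $m$ in about the time that a single point needs to grow to size $m$. Set

$$K=\frac{36}\delta,\qquad g(n)=\left\lceil\frac{n\,\tau(n^K)}{2(\log n)^2}\right\rceil,\qquad n\ge3.$$

Note that $g(n)\le n$.

**Proposition 4.4.** *Assume (2.4) and (2.5). There is $n_*$ such that, whenever $n\ge n_*$, $1\le m\le n$ and $P(\sigma_m\le t)\ge(\log n)^{-2}$,*

$$P\bigl(\sigma_{mg(n)}\le\sigma_n+1+t\mid\mathcal F_{\sigma_n}\bigr)\ge1-n^{-1/2}\qquad\text{a.s.}\tag{4.1}$$

*Proof.* By the strong Markov property, we may start the process at time $0$ from an arbitrary set $A$ of $n$ points. We must show that it has at least $mg(n)$ points at time $1+t$ with the stated probability. Put $R=n^K$. For large $n$, Lemma 2.1 gives $\|\nu_R\|_\infty\le n^{-18}$.

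*Step 1: independent colonies.* Call a probe *founding* if it is sent by a point of $A$ during $[0,1]$ and its first step has norm greater than $R$. The founding probes form a Poisson process, independent of the other probes sent from $A$. Their number $J$ is Poisson with mean $n\tau(R)$.

Given $J$, list the founding probes in uniformly random order. The $i$th is sent at a time $u_i\in[0,1]$ from a point $a_i\in A$, and its first step $Z_i$ has law $\nu_R$. All these variables, and the later steps of the founding probes, are independent.

We define an auxiliary system of $J+1$ colonies. Colony $0$ starts from $A$ and follows the rule of Section 3, with the founding probes deleted. For $1\le i\le J$, colony $i$ is empty before time $u_i$ and equals

$$a_i+Z_i+\mathcal A_i(s-u_i)\qquad\text{at time }s\ge u_i.$$

Here the $\mathcal A_i$ are independent copies of $\mathcal A$, with their own clocks and probes, independent of everything else. Thus each colony tests its probes only against itself. The $i$th founding probe is counted as a probe of colony $i$, and it is always accepted.

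Let $D_i$ be the set occupied by colony $i$ when it first has $n^2$ points. Call a probe *early* if its colony has fewer than $n^2$ points just before it is sent. Let $\Omega_0$ be the event that, for all $i\ne j$, no early probe of colony $i$ visits $D_j$ at any step $k\ge1$. For $i\ge1$, every point of $D_i$ is the position at step $1$ of an early probe of colony $i$. Hence the sets $D_0,\ldots,D_J$ are disjoint on $\Omega_0$.

Let $\zeta$ be the first time at which either a probe visits, at a step $k\ge1$, the current set of another colony, or some colony reaches $n^2$ points. Run the true process with the clocks and probes of the auxiliary system up to and including the stopping time $\zeta$, and with fresh ones afterwards.

Before $\zeta$ the colonies are disjoint, and every occupied site sends probes at rate one with the correct law. Also, a probe sent before $\zeta$ is accepted in one system exactly when it is accepted in the other. So this construction gives the true process its correct law, and that process equals the union of the colonies before $\zeta$. On $\Omega_0$, the time $\zeta$ is the first at which a colony reaches $n^2$ points, and the equality holds at $\zeta$ as well.

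*Step 2: the colonies do not meet.* Condition on $J$ and on all the $(u_i,a_i)$. Fix $i\ne j$, and enumerate the points of $D_j$ in order of appearance, using a fixed order on $A$. Consider the $b$th point of $D_j$, the $l$th probe of colony $i$, and a step $k\ge1$. Let $F$ be the event that this probe is early. We bound in two ways the probability, given $F$, that the probe is at the chosen point at step $k$.

First, let $i'=i$ if $i\ge1$, and $i'=j$ otherwise. The difference of the two positions is $\pm Z_{i'}$ plus a function of the remaining variables. The event $F$ also depends only on the remaining variables. So the probability is at most $\|\nu_R\|_\infty$.

Second, steps $2,\ldots,k$ of the probe are i.i.d. with law $p$. They are independent of the collection formed by $F$, the set $D_j$ with its enumeration, and the position of the probe at step $1$. So the probability is at most $\|p^{*(k-1)}\|_\infty$.

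Summing over $k$ with (2.6), and then over $b$, we obtain

$$P(F,\ \text{the probe visits }D_j\text{ at some step }k\ge1)\le P(F)\,n^2\cdot Cn^{-9}.\tag{4.2}$$

A colony with fewer than $n^2$ points sends probes at rate less than $n^2$. After time $1$ it gains points at rate at least $1/G(0)$, by (2.1). Its expected number of early probes is therefore at most $1+n^2(1+n^2G(0))\le Cn^4$. Sum (4.2) over $l$ and over the pairs $(i,j)$, and remove the conditioning. This gives

$$P(\Omega_0^c)\le C\,E(J+1)^2\,n^4\,n^2\,n^{-9}\le C/n.\tag{4.3}$$

*Step 3: counting.* The number $M$ of indices $1\le i\le J$ with $|\mathcal A_i(t)|\ge m$ is Poisson with mean

$$\mu=n\tau(R)P(\sigma_m\le t)\ge\frac{n\tau(n^K)}{(\log n)^2}=n^{1-o(1)}.$$

By Chebyshev's inequality, $M\ge\mu/2$ with probability at least $1-4/\mu$. Since $M$ is an integer, this implies $M\ge g(n)$.

Suppose that $\Omega_0$ occurs and $M\ge g(n)$. If $\zeta\le1+t$, the true process has at least $n^2\ge mg(n)$ points by time $1+t$. Otherwise, at time $1+t$ it is a disjoint union of colonies, at least $g(n)$ of which have $m$ or more points. The probability of failure is at most $C/n+4/\mu$. For large $n$ this is at most $n^{-1/2}$, uniformly in $A$, $m$ and $t$. $\square$

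*Proof of Theorem 4.1.* In both parts (2.5) holds. For $n\ge3$, define

$$q(n)=\inf\{t:P(\sigma_n\le t)\ge(\log n)^{-2}\},\qquad\beta(n)=\frac{q(n)+1}{\log n},$$

so that

$$P(\sigma_n<q(n))\le(\log n)^{-2}\le P(\sigma_n\le q(n)).\tag{4.4}$$

The function $\rho(s)=\omega(Ks)+\log(2s^2)$, $s\ge1$, is positive, nondecreasing and $o(s)$. By the definition of $g$,

$$\log n-\rho(\log n)\le\log g(n)\le\log n.\tag{4.5}$$

Take any $n_0\ge\max(n_*,4)$ so large that $\rho(s)\le s/2$ for $s\ge\log n_0$. Put $n_{k+1}=n_kg(n_k)$ and $\ell_k=\log n_k$. Then

$$\tfrac32\ell_k\le2\ell_k-\rho(\ell_k)\le\ell_{k+1}\le2\ell_k.\tag{4.6}$$

Apply Proposition 4.4 with $n=m=n_k$ and $t=q(n_k)$. Together with (4.4), it gives

$$P\bigl(\sigma_{n_{k+1}}\le2q(n_k)+1\bigr)\ge(1-n_k^{-1/2})\,\ell_k^{-2}\ge\tfrac12\ell_k^{-2}\ge\ell_{k+1}^{-2}.$$

Hence $q(n_{k+1})+1\le2(q(n_k)+1)$. By (4.6),

$$\frac{\beta(n_{k+1})}{\beta(n_k)}\le\Bigl(1-\frac{\rho(\ell_k)}{2\ell_k}\Bigr)^{-1}\le\exp\Bigl(\frac{\rho(\ell_k)}{\ell_k}\Bigr)\le\exp\Bigl(3\int_{\ell_k}^{\ell_{k+1}}\frac{\rho(s)}{s^2}\,ds\Bigr).$$

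The last inequality uses $1/\ell_k-1/\ell_{k+1}\ge1/(3\ell_k)$ and the monotonicity of $\rho$. Multiplying, we get

$$\beta(n_k)\le\beta(n_0)\exp\Bigl(3\int_{\ell_0}^{\ell_k}\frac{\rho(s)}{s^2}\,ds\Bigr),\qquad k\ge0.\tag{4.7}$$

For part (a), note that $\sum_kn_k^{-1/2}<\infty$. By (4.1) and the Borel–Cantelli lemma, a.s.

$$\sigma_{n_{k+1}}-\sigma_{n_k}\le\beta(n_k)\ell_k\qquad\text{for all large }k.$$

Also $\sum_{j\le k}\ell_j\le3\ell_k$, by (4.6). So there is an a.s. finite random variable $W$ such that, for $n_k\le n<n_{k+1}$,

$$\sigma_n\le\sigma_{n_{k+1}}\le W+3\beta(n_0)\exp\Bigl(3\int_{\ell_0}^{\log n}\frac{\rho(s)}{s^2}\,ds\Bigr)\log n.$$

Since $\omega$ is finite and $\omega(s)\le s$ for large $s$,

$$\int_{\ell_0}^{\log n}\frac{\rho(s)}{s^2}\,ds\le K\int_K^{K\log n}\frac{\omega(s)}{s^2}\,ds+C\le KI(n)+C.$$

Proposition 3.1 now gives (a).

For part (b), condition (1.2) implies $\int_1^\infty\rho(s)s^{-2}\,ds<\infty$. By (4.7), the deterministic number

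$$\kappa=\liminf_{n\to\infty}\beta(n)$$

is finite. We show that $\sigma_n/\log n\to\kappa$ a.s. By (4.4) and the Borel–Cantelli lemma, a.s. $\sigma_{2^j}\ge q(2^j)$ for all large $j$. Since $\sigma_n$ is increasing, $\liminf_n\sigma_n/\log n\ge\kappa$ a.s.

For the upper bound, fix $\varepsilon\in(0,1)$. By (4.7) and the definition of $\kappa$, we can choose $n_0$ so that $\beta(n_k)\le\kappa+\varepsilon$ for every $k$. We use these sizes to move along a finer sequence. Choose an integer $N_0$ such that $N_0^\varepsilon\ge n_0$ and $\rho(s)\le\varepsilon^2s/2$ for $s\ge\log N_0$. Given $N_j\ge N_0$, let $m_j$ be the largest $n_k$ not exceeding $N_j^\varepsilon$, and put $N_{j+1}=m_jg(N_j)$.

Because $n_{k+1}\le n_k^2$, we have $m_j>N_j^{\varepsilon/2}$. Thus $\rho(\log N_j)\le\varepsilon\log m_j$, and (4.5) yields

$$(1-\varepsilon)\log m_j\le\log N_{j+1}-\log N_j\le\varepsilon\log N_j.\tag{4.8}$$

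In particular, $\log N_j$ increases at least geometrically, and $\sum_jN_j^{-1/2}<\infty$. Apply Proposition 4.4 with $n=N_j$, $m=m_j$ and $t=q(m_j)$. Almost surely, for all large $j$,

$$\sigma_{N_{j+1}}-\sigma_{N_j}\le\beta(m_j)\log m_j\le\frac{\kappa+\varepsilon}{1-\varepsilon}\,(\log N_{j+1}-\log N_j).$$

Sum these inequalities. For $N_j\le n<N_{j+1}$, use $\sigma_n\le\sigma_{N_{j+1}}$ and $\log N_{j+1}\le(1+\varepsilon)\log n$. We conclude that

$$\limsup_{n\to\infty}\frac{\sigma_n}{\log n}\le\frac{(1+\varepsilon)(\kappa+\varepsilon)}{1-\varepsilon}\qquad\text{a.s.}$$

Let $\varepsilon\to0$ along a sequence. By Proposition 3.1, $H_n/\log n\to\kappa$ a.s. Finally, $\kappa\ge1$ because $H_n\ge\log n$. $\square$

## 5. Necessity of the integral condition

The lower bound on $H_n$ needs no regularity of the step law.

**Theorem 5.1.** *For every symmetric transient walk on $\mathbb Z^d$, almost surely,*

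$$H_n\ge c\,e^{I(n)/(2d)}\log n\qquad\text{for all large }n.$$

*Proof.* We compare with the growth process in which no probe is rejected, a long-range version of Richardson's model [9].

Attach clocks and probes to all sites of $\mathbb Z^d$, and let $\mathcal A$ ignore those at unoccupied sites. When a probe is sent from $x$ at time $u$ and its position at step $1$ is $y$, draw an arrow $(u,x,y)$. The arrows from $x$ to $y$ form independent Poisson processes of rates $p(y-x)$. Let $\mathcal B(t)$ be the set of sites reachable from $0$ along paths of arrows with increasing times in $[0,t]$. Then $\mathcal A(t)\subseteq\mathcal B(t)$. Put $V(t)=E|\mathcal B(t)|$.

By the Mecke formula [8, Chapter 4], the expected number of such paths with $k$ arrows is $t^k/k!$. Hence $V(t)\le e^t$. Likewise $0\le V(t+s)-V(t)\le e^{t+s}-e^t$, so $V$ is continuous.

For a finite set $D\ni0$, let $jD$ be its $j$-fold sumset, with $0D=\{0\}$. We claim that

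$$V(t)\le\bigl|\lfloor8t\rfloor D\bigr|+1+p(D^c)\int_0^tV(u)V(t-u)\,du;\tag{5.1}$$

compare [11, Lemma 3.1]. Paths with at most $8t$ arrows, all with displacements in $D$, end in $\lfloor8t\rfloor D$. The expected number of paths with more than $8t$ arrows is at most $\sum_{k\ge1}(e/8)^k<1$.

Every other path contains an arrow $(u,x,y)$ with $y-x\notin D$. Here $x\in\mathcal B(u-)$, and the endpoint of the path is reachable from $y$ during $(u,t]$. Sum over such arrows. The Mecke formula and the independence of the arrows before and after time $u$ give the last term of (5.1).

Taking for $D$ the ball of radius $R\ge1$, we get

$$V(t)\le\bigl((16t+1)^d+1\bigr)R^d+\tau(R)\int_0^tV(u)V(t-u)\,du.\tag{5.2}$$

We now construct a supersolution of (5.2). The function $h(t)=(1+16t)^{-2}$ satisfies

$$\int_0^th(u)h(t-u)\,du\le2h(t/2)\int_0^\infty h(u)\,du\le\tfrac12h(t).\tag{5.3}$$

Fix $t_0\ge1$ such that

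$$(16t+1)^d+1\le\tfrac14h(t)e^{\sqrt t/2},\qquad t\ge t_0.\tag{5.4}$$

Put $y_0=33t_0$. Define a nondecreasing function $w$ by $w(y)=0$ for $y\le y_0$ and

$$w(y)=\min\bigl(\omega(y/(2d)),\,y/2\bigr)\qquad\text{for }y>y_0.$$

Let $\varphi$ be the inverse of the increasing function

$$T(y)=\frac y{33}\exp\Bigl(\int_0^y\frac{w(z)}{z(z-w(z))}\,dz\Bigr),\qquad y\ge0.$$

Then $\varphi(t)=33t$ for $t\le t_0$. Both $T$ and $\varphi$ are locally Lipschitz, and

$$(\log T)'(y)=\frac1{y-w(y)}\le\frac2y\qquad\text{a.e.}$$

The inequality gives $\varphi(t)\ge y_0\sqrt{t/t_0}\ge\sqrt t$ for $t\ge t_0$. The equality gives $(\varphi(t)/t)'=-w(\varphi(t))/t^2$ a.e. Consequently, for $0<u<t$,

$$\varphi(u)-\frac ut\varphi(t)=u\int_u^t\frac{w(\varphi(s))}{s^2}\,ds\le\Bigl(1-\frac ut\Bigr)w(\varphi(t)).$$

Adding the same bound with $t-u$ in place of $u$, we obtain

$$\varphi(u)+\varphi(t-u)\le\varphi(t)+w(\varphi(t)).\tag{5.5}$$

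We claim that $V\le\Phi:=he^\varphi$ everywhere. On $[0,t_0]$ this holds because $h(t)\ge e^{-32t}$ and $V(t)\le e^t$. Suppose that it holds on $[0,t]$ for some $t\ge t_0$. Use (5.2) with $R=e^{\varphi(t)/(2d)}$, for which $\tau(R)\le e^{-w(\varphi(t))}$.

By (5.4) and $\varphi(t)\ge\sqrt t$, the first term in (5.2) is at most $\Phi(t)/4$. By (5.3) and (5.5), the second is at most $\Phi(t)/2$. Thus $V(t)<\Phi(t)$, and by continuity the inequality $V\le\Phi$ extends beyond $t$. This proves the claim.

Markov's inequality now gives

$$P\bigl(\sigma_n\le T(\tfrac12\log n)\bigr)\le\frac{V(T(\frac12\log n))}n\le n^{-1/2}.$$

By the Borel–Cantelli lemma along powers of $2$ and by monotonicity, a.s. $\sigma_n\ge T(\frac14\log n)$ for all large $n$. For $y=\frac14\log n$ with $n$ large,

$$\log\frac{33\,T(y)}y\ge\int_{y_0}^y\frac{w(z)}{z^2}\,dz\ge\frac1{2d}\int_{y_0/(2d)}^{(\log n)/(8d)}\frac{\min(\omega(s),s)}{s^2}\,ds\ge\frac{I(n)}{2d}-C.$$

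Proposition 3.1 completes the proof. $\square$

Combining the two theorems gives the criterion announced in the Introduction.

**Corollary 5.2.** *Let the walk be symmetric and transient, and assume (2.4). There is a deterministic $\kappa\in[1,\infty]$ such that, almost surely, (1.3) holds and*

$$\lim_{t\to\infty}\frac{\log|\mathcal A(t)|}t=\lim_{t\to\infty}\frac1t\int_0^t\frac{\operatorname{Cap}(\mathcal A(s))}{|\mathcal A(s)|}\,ds=\frac1\kappa.$$

*The constant $\kappa$ is finite if and only if (1.2) holds.*

*Proof.* If (1.2) holds, apply Theorem 4.1(b). If it fails, then $I(n)\to\infty$, and Theorem 5.1 gives (1.3) with $\kappa=\infty$. In both cases $\sigma_n/\log n\to\kappa$. The displayed limits follow from Proposition 3.1 by considering $\sigma_n\le t<\sigma_{n+1}$. $\square$

**Remark 5.3.** Under (2.4) and (2.5), the two theorems also give the rate of divergence: if (1.2) fails, then $\log(H_n/\log n)\asymp I(n)$ a.s. For example, suppose that $\log(1/\tau(r))\asymp(\log r)/(\log\log r)^b$ with $b>0$. Then $\kappa<\infty$ exactly when $b>1$. Otherwise $\log(H_n/\log n)$ is of order $\log\log\log n$ for $b=1$, and of order $(\log\log n)^{1-b}$ for $b<1$. In particular, (1.1) can fail even when $\log(1+|X|)$ has finite moments of all orders.

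**Remark 5.4.** Assumption (2.4) cannot simply be dropped from Theorem 4.1. On $\mathbb Z$, let $r_0=1$ and $r_k=\lceil\exp(e^{k^2})\rceil$ for $k\ge1$, and let $p(\pm r_k)$ be proportional to $e^{-k^2}$. Then $\tau(r)\ge c(\log r)^{-4}$ for large $r$, so (1.2) holds. However, (5.1) with $D=\{0\}\cup\{\pm r_k:k\le2\sqrt t\}$ gives

$$V(t)\le(16t+1)^{2\sqrt t+1}+1+Cte^{-3t}=e^{o(t)}.$$

Hence $P(\sigma_n\le L\log n)\le n^{-1+o(1)}$ for every $L$, and $H_n/\log n\to\infty$ a.s.

## 6. Other groups

The argument of Section 4 uses long steps only because their law has small atoms. It therefore needs no geometry. Let $p$ be a symmetric probability measure on a countable group $\Gamma$, and let the walk move by right multiplication. If the walk is transient, define capacity and DLA as in Section 2, with $p(a^{-1}x)$ in place of $p(x-a)$. For nearest-neighbor DLA on transitive graphs, see [4].

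**Theorem 6.1.** *Let $X$ have law $p$, and put $Y=\log(1/p(X))$. Suppose that*

$$\int_1^\infty\frac{\log\bigl(1/P(Y>s)\bigr)}{s^2}\,ds<\infty.\tag{6.1}$$

*Then the walk is transient, $H_n/\log n$ converges a.s. to a finite constant, and the conclusions of Corollary 4.2 hold.*

*Proof.* On the support of $p$, define the size of a step by $|x|=1/p(x)$. Then (2.4) holds with $\delta=1$, and (1.2) becomes (6.1). The proofs of (2.1), Lemma 2.1, Propositions 3.1 and 4.4, Theorem 4.1 and Corollary 4.2 use $|\cdot|$ only through (2.4) and the definitions of $\tau$ and $\nu_R$.

In Proposition 4.4, colony $i$ is now the left translate $a_iZ_i\mathcal A_i$. The bounds on atoms, there and in Lemma 2.1, use one algebraic fact: if a product and all but one of its factors are given, then the remaining factor is determined. This holds in every group, so the proofs apply unchanged. $\square$

Every countably infinite group carries such a walk with full support and finite entropy. To see this, enumerate the sets $\{x,x^{-1}\}$, give the $k$th one mass proportional to $1/((k+1)\log^3(k+1))$, and divide that mass equally among its elements. Then $EY<\infty$, while $P(Y>s)\ge cs^{-2}$ for $s\ge1$, so (6.1) holds. The analog of (1.1) thus fails for some symmetric walk of finite entropy on every countably infinite group.
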